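\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\allocation}{\textsc{List Allocation}}
\newcommand{\mmmc}{\textsc{Min-Max Multiway Cut}}
\newcommand{\bldh}{\textsc{Bounded List Digraph Homomorphism}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title{Simpler Algorithms for List Allocation,\\
Min-Max Multiway Cut, and List Digraph Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of Kim, Paul, Sau, and Thilikos on
\allocation. The task is to distribute the vertices of a graph among boxes, respecting
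a list at each vertex, so that every two boxes are joined by a prescribed number of
edges. If these numbers add up to $w$, our deterministic algorithm takes
$2^{O(w^2\log w)}\cdot n^4$ steps, which is the original bound without its factor
$\log n$. The algorithms for \mmmc\ and \bldh\ follow, with the same saving. In place of
recursive understanding and randomized contractions we use a local search that
partitions a vertex set by means of ordinary minimum cuts.
\end{abstract}

\section{Introduction}

In \textsc{Multiway Cut}, the $r$ terminals of a graph have to be separated from one
another by deleting at most $\ell$ edges. One maximum flow computation handles two
terminals, whereas three already make the problem \textsf{NP}-hard~\cite{DJPSY}.
Marx~\cite{Marx} showed that it is fixed-parameter tractable (\FPT) in $\ell$, and Huynh
et al.~\cite{HKOSS} recently gave an elementary proof based on uncrossing.

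Variants that constrain the cut further have needed heavier tools, notably
\emph{recursive understanding}~\cite{KT} and \emph{randomized contractions}~\cite{CCHPP}.
With these tools, Kim, Paul, Sau, and Thilikos~\cite{KPST} solved a general problem
called \allocation, and derived algorithms for two other problems from it. We reprove
their three theorems, each with $n^4$ in place of $n^4\log n$, where $n$ is the number of
vertices of the input graph $G$. Our algorithms are deterministic, and the only outside
result they rely on is the augmenting path algorithm for minimum cuts.

\subsection{Min-Max Multiway Cut}

In this variant, due to Svitkina and Tardos~\cite{ST}, we look for a partition of $V(G)$
into $r$ sets, each containing one terminal and each left by at most $\ell$ edges. They
showed that it is \textsf{NP}-hard for four terminals.

\begin{theorem}\label{thm:mmmc}
\mmmc\ can be solved in $2^{O((r\ell)^2\log r\ell)}\cdot n^4$ steps.
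\end{theorem}

\subsection{List Digraph Homomorphism}

Let $G$ be a simple digraph, let $H$ be a digraph on $h$ vertices that may have loops,
and let every vertex of $G$ have a list of vertices of $H$. A \emph{list homomorphism}
sends each vertex of $G$ to a member of its list so that arcs go to arcs. The problem
\bldh, introduced in~\cite{KPST}, asks for one that sends at most $\ell$ arcs to
non-loop arcs.

\begin{theorem}\label{thm:bldh}
\bldh\ can be solved in $2^{O(\ell\log h+\ell^2\log\ell)}\cdot n^4$ steps.
\end{theorem}

\subsection{List Allocation}

Both problems reduce to \allocation. Here each vertex must be put in a box from its
list, and exactly $\alpha(i,j)$ edges must run between any two distinct boxes $i$ and
$j$. The main theorem of~\cite{KPST}, without the logarithmic factor, is the following.

\begin{theorem}\label{thm:la}
\allocation\ can be solved in $2^{O(w^2\log w)}\cdot n^4$ steps, where
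$w=\sum_{i<j}\alpha(i,j)$.
\end{theorem}

The proof in~\cite{KPST} passes through three intermediate problems. It repeatedly finds
a small cut with two large sides, by a subroutine from~\cite{CCHPP}, shrinks one side
recursively, and starts again on the modified graph. We know of no other published
proof. The established alternative to that scheme is dynamic programming over an
\emph{unbreakable tree decomposition}. Such decompositions have been built from
important separators~\cite{CLPPS} and from lean
decompositions~\cite{CKLPPSW,Korhonen}. For edge cuts they can be built in polynomial
time, by combining the refinement process of~\cite{CKLPPSW} with an approximation
algorithm for balanced separators~\cite{LSS}. Two recent constructions yield
single-exponential algorithms for \textsc{Minimum Bisection}~\cite{AKW,Kumabe}.

Our contribution is a substitute for these constructions that fits in one short lemma
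(Lemma~\ref{lem:partition}). We split a vertex set into connected parts so that no
proper subset with few outgoing edges contains \emph{two adjacent parts}. A violation
of this condition is found by minimum cuts, and repairing it lowers the number of edges
between parts. We therefore never search for a cut with large sides, contract an edge,
or perform surgery on a tree decomposition.

The other ideas are borrowed. The repair step uncrosses cuts in the manner of Gomory
and Hu~\cite{GH} (see also~\cite{ST,HKOSS}), and improving a decomposition until a
potential stops falling is the strategy of~\cite{BD,CKLPPSW}. The boundary size $2w$,
the tables, the treatment of components, and the two reductions follow~\cite{KPST}.
Tables are combined by random separation~\cite{CCC}, much as
in~\cite{CCHPP,CKLPPSW,KPST}, and our sparsifier is that of Nagamochi and
Ibaraki~\cite{NI}. Everything we use from these sources is proved below.

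\section{Preliminaries and the definition of \allocation}

\subsection{Definitions about graphs}

Graphs are loopless and may have parallel edges. We write $m=|E(G)|$ and
$[r]=\{1,\dots,r\}$, and we take logarithms in running times to be at least $1$. Let
$X\subseteq V(G)$. We call $X$ \emph{connected} if $G[X]$ is, and the \emph{components}
of $X$ are the vertex sets of the components of $G[X]$. Two disjoint sets are
\emph{adjacent} if an edge joins them. Let $\partial X$ be the set of vertices of $X$
with a neighbor outside $X$, and let $d(X)$ be the number of edges with exactly one end
in $X$. Then $d(X)$ is the sum of $d(C)$ over the components $C$ of $X$. Moreover,
\begin{equation}\label{eq:posi}
d(A\setminus B)+d(B\setminus A)\le d(A)+d(B)\qquad\text{for all }A,B\subseteq V(G),
\end{equation}
since the edges between $A\cap B$ and $V(G)\setminus(A\cup B)$ count only on the right,
and every other edge counts equally on both sides.

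\subsection{The list allocation problem}

An \emph{allocation} of $X$ is a map $\chi\colon X\to[r]$, whose values are called
\emph{boxes}. An edge of $G[X]$ is \emph{crossing} if its ends lie in different boxes.
The \emph{profile} of $\chi$ is the vector that records, for every pair
$\{i,j\}\in\binom{[r]}{2}$, the number of edges of $G[X]$ between boxes $i$ and $j$.
Profiles are compared coordinatewise.

\begin{center}
\fbox{\begin{minipage}{13.5cm}
\allocation\\
\textsl{Input:} A graph $G$, an integer $r\ge1$, lists $\lambda(v)\subseteq[r]$ for
$v\in V(G)$, and a vector $\alpha\colon\binom{[r]}{2}\to\mathbb{Z}_{\ge0}$.\\
\textsl{Output:} An allocation $\chi$ of $V(G)$ with profile $\alpha$ and with
$\chi(v)\in\lambda(v)$ for all $v$, if there is one.
\end{minipage}}
\end{center}

\noindent
There are $\prod(\alpha(i,j)+1)\le 2^w$ profiles $\beta\le\alpha$. We assume that edge
multiplicities are at most $w+1$ (at most $\ell+1$ in \mmmc), as further copies of an
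edge change no solution. As in~\cite{KPST}, running times leave out the linear time
needed to scan the input, whose length also depends on the number of boxes.

\section{Main reductions}

Here we derive Theorems~\ref{thm:mmmc} and~\ref{thm:bldh} from Theorem~\ref{thm:la}.
The proof of Theorem~\ref{thm:la} uses nothing from this section except
Lemma~\ref{lem:sparse}.

\subsection{Min-Max Multiway Cut}

\begin{proof}[Proof of Theorem~\ref{thm:mmmc}]
Give the $i$-th terminal the list $\{i\}$ and every other vertex the list $[r]$. The
partitions we seek are the allocations that respect these lists and have a profile
$\alpha$ with $\sum_{j\ne i}\alpha(i,j)\le\ell$ for all $i$. Such an $\alpha$ is a
multiset of at most $r\ell$ pairs, so there are at most $r^{2r\ell}$ of them. Apply
Theorem~\ref{thm:la} to each.
\end{proof}

\subsection{A sparsifier}

\begin{lemma}[\cite{NI}]\label{lem:sparse}
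Given $G$ and $q\ge0$, one can find in $O((q+1)(n+m))$ steps a spanning subgraph $G'$
with at most $(q+1)n$ edges and the following property. If an allocation of $V(G)$ has
at most $q$ crossing edges in $G'$, then the ends of every edge of
$E(G)\setminus E(G')$ are joined in $G'$ by a path without crossing edges.
\end{lemma}

\begin{proof}
Remove the edges of a maximal forest $q+1$ times in succession, and let $G'$ be the
union of these forests. By maximality, the ends of an edge that was never removed are
joined by a path in each forest. One of these $q+1$ edge-disjoint paths has no crossing
edge.
\end{proof}

\subsection{List Digraph Homomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:bldh}]
If $\ell=0$, each component of $G$ must go to a single vertex, and the problem is
trivial. Otherwise apply Lemma~\ref{lem:sparse} with $q=\ell$, ignoring directions. A
solution for the remaining digraph sends both ends of a deleted arc, together with a
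path between them, to one vertex of $H$. This vertex then has a loop. So the solutions
are unchanged, and we may assume that $G$ has $O(\ell n)$ arcs.

Form undirected graphs $\tilde G$ and $\tilde H$ by replacing each non-loop arc
$a=(x,y)$ of $G$ or $H$ by a path $x\,a^-\,a^+\,y$ and dropping the loops. The boxes are
the vertices of $\tilde H$. The vertices of $G$ keep their lists. The list of a new
vertex $e^-$ consists of all boxes $a^-$ and all vertices of $H$ that have a loop, and
likewise for $e^+$ with the boxes $a^+$. For each multiset $\gamma$ of at most $\ell$
non-loop arcs of $H$, let $\alpha_\gamma$ equal the multiplicity of $a$ in $\gamma$ on
the three edges of the path of $a$, and let it be zero on all pairs that are not edges
of $\tilde H$. This gives at most $h^{2\ell}$ instances of \allocation, each with
$O(\ell n)$ vertices and $w\le3\ell$. It remains to see that one of them has a solution
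exactly when the homomorphism exists.

Given the homomorphism, send the path of each arc $e$ of $G$ onto the path of its image,
or into the box $x$ if its image is the loop at $x$. This solves one of the instances.

Conversely, take a solution for $\alpha_\gamma$ and an arc $e=(u,v)$ of $G$. The ends of
each edge of $\tilde G$ lie in boxes that are equal or adjacent in $\tilde H$. Suppose
that $e^-$ or $e^+$ lies in a box $x\in V(H)$. Then $x$ has a loop, and both $u$ and $v$
lie in $x$, because distinct vertices of $H$ are at distance at least $3$ in $\tilde H$.
Otherwise $e^-$ and $e^+$ lie in $a^-$ and $a^+$ for one and the same arc $a$, and $e$
is sent to $a$. The second case occurs for $|\gamma|\le\ell$ arcs. So the restriction to
$V(G)$ is the required homomorphism.
\end{proof}

\section{An \FPT-algorithm for List Allocation}

The proof of Theorem~\ref{thm:la} has three steps.
\begin{enumerate}
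\item We split a connected set with few outgoing edges into smaller sets of the same
kind and single vertices (Subsection~\ref{sec:partition}).
\item We show that an allocation with at most $w$ crossing edges puts all but $O(w^2)$
of these parts entirely in one box (Subsection~\ref{sec:box}).
\item We use this to combine partial solutions for the parts
(Subsection~\ref{sec:tables}), and recurse (Subsection~\ref{sec:algorithm}).
\end{enumerate}
Until Subsection~\ref{sec:algorithm} we assume that $w\ge1$, $r\le2w$, and
$m\le(w+1)n$.

\subsection{Partitioning a piece}\label{sec:partition}

A set $X\subseteq V(G)$ is \emph{light} if $d(X)\le2w$. A \emph{piece} is a single
vertex or a nonempty connected light set. A partition $\cP$ of a piece $X$ into at least
two pieces is \emph{stable} if
\begin{center}
no light proper subset of $X$ contains two adjacent parts of $\cP$.
\end{center}

\begin{lemma}\label{lem:partition}
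Every piece $X$ with at least two vertices has a stable partition, and one can be found
in $O(w^5n^3)$ steps.
\end{lemma}

\begin{proof}
Start with the partition into single vertices. For adjacent parts $P,P'$, call $Y$ a
\emph{candidate} if $P\cup P'\subseteq Y\subsetneq X$. If no adjacent pair has a light
candidate, the partition is stable. Otherwise take a pair that has one, and choose a
candidate $Y$ for it with $d(Y)$ minimum. The set $P\cup P'$ is also a candidate, and so
is $Y\setminus Q$ for every other part $Q$. By minimality and~\eqref{eq:posi},
\[
d(Y)\le d(P\cup P')<d(P)+d(P'),\qquad
d(Q\setminus Y)\le d(Q)+d(Y)-d(Y\setminus Q)\le d(Q).
\]
Replace the partition by the components of $Y$ and of the sets $Q\setminus Y$. Each of
these is light or a single vertex, and there are at least two of them because $Y\ne X$.
The displayed inequalities show that the sum of $d$ over all parts has decreased. This
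sum is initially at most $2m$, so we reach a stable partition within $2m$ rounds.

To test a pair $P,P'$, compute for each $z\in X\setminus(P\cup P')$ a minimum cut
between $P\cup P'$ and $\{z\}\cup(V(G)\setminus X)$, giving up after $2w+1$ augmenting
paths. This takes $O(w^2n^2)$ steps in all. The outcome does not depend on the other
parts, so after a round only pairs involving a new part need testing. New parts come
from $Y$ and from those parts $Q$ that meet both $Y$ and $X\setminus Y$. Each such $Q$
is light and contains an edge leaving $Y$, so there are at most $2w$ of them. Hence at
most $2w+4w^2$ edges leave the new parts. Altogether we test $O(w^2m)=O(w^3n)$ pairs.
\end{proof}

\subsection{One box takes almost everything}\label{sec:box}

Let $\cP$ be a stable partition of a piece $X$. Let $\Gamma$ be the graph on $\cP$ whose
edges are the adjacent pairs of parts; it is connected because $X$ is. For
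$D\subseteq\cP$, let $N(D)$ be the set of parts outside $D$ with a neighbor in $D$. Put
$k=6w^2$.

\begin{lemma}\label{lem:box}
Let $\chi$ be an allocation of $X$ with at most $w$ crossing edges. Then $\chi$ is
non-constant on at most $w$ parts. Moreover, for some box $c$, the set $D$ of parts not
contained in $\chi^{-1}(c)$ satisfies $|D\cup N(D)|\le k$.
\end{lemma}

\begin{proof}
Call a part \emph{split} if $\chi$ is non-constant on it. A split part is light and,
being connected, contains a crossing edge. So at most $w$ parts are split.

The sets $X_i=\chi^{-1}(i)$ satisfy $\sum_i d(X_i)\le d(X)+2w\le4w$, so at most one of
them is not light. We can therefore choose $c$ so that $X_c\neq\emptyset$ and every
other $X_i$ is light. By stability, no $X_i$ with $i\ne c$ contains two adjacent parts.

Now consider the edges of $G$ that join a part in $D$ to another part. At most
$w\cdot2w$ of them have an end in a split part. Each of the others joins two unsplit
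parts, which are not both in box $c$ and hence are in different boxes; so it is
crossing. Thus there are at most $2w^2+w\le k/2$ such edges. As $\Gamma$ is connected
and has at least two vertices, every part in $D\cup N(D)$ contains an end of one of them.
\end{proof}

We shall separate $D$ from $N(D)$ by trying the members of a universal family. Much
smaller families are known~\cite{NSS}, but a crude one is enough here.

\begin{lemma}\label{lem:family}
In $k^{O(k)}n^2$ steps one can list a family $\cR$ of $k^{O(k)}n$ subsets of $\cP$ such
that, for all disjoint $A,B\subseteq\cP$ with $|A\cup B|\le k$, some $R\in\cR$ contains
$A$ and is disjoint from $B$.
\end{lemma}

\begin{proof}
Give the parts distinct binary names of length $b=\lceil\log_2n\rceil$. A decision tree
that queries bits of a name and answers ``in'' or ``out'' defines a subset of $\cP$. Let
$\cR$ consist of the sets defined by trees with at most $k$ leaves. To separate $A$ from
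$B$, query a bit on which two of their names differ, and recurse on both groups until
each group has a single name. A tree is determined by the preorder sequence of its fewer
than $2k$ node labels, each of which has $b+2$ possible values. Using $x\le2^x$ with
$x=(b+2)/(2k)$, we get $|\cR|\le(b+2)^{2k}\le(2k)^{2k}2^{b+2}\le8(2k)^{2k}n$.
\end{proof}

\subsection{Combining tables}\label{sec:tables}

An allocation $\chi$ of a piece $X$ is \emph{feasible} if it respects the lists and its
profile is at most $\alpha$. Its \emph{type} consists of its profile and its restriction
to $\partial X$. A \emph{table} of $X$ is a set of feasible allocations that contains
one of each type attained by a feasible allocation. Since $|\partial X|\le2w$, at most
$\tau=(2w)^{2w}2^w$ types have a profile that is at most $\alpha$.

\begin{lemma}\label{lem:table}
Given a stable partition $\cP$ of a piece $X$ and a table of each part, one can compute
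a table of $X$ in $2^{O(w^2\log w)}\cdot n^3$ steps.
\end{lemma}

\begin{proof}
For every box $c$ and every $R\in\cR$ we do the following. Take the components of
$\Gamma[R]$ that consist of at most $k$ parts, and let $U_1,\dots,U_t\subseteq X$ be the
unions of their parts. These sets are pairwise non-adjacent. Skip the pair $(c,R)$
unless $c\in\lambda(v)$ for every $v\in X\setminus(U_1\cup\dots\cup U_t)$. An
\emph{option} for $U_j$ is an allocation of $U_j$ made up of one table entry for each of
its parts, at most $w$ of these entries being non-constant.

Let $\cF_0$ consist of the allocation that puts all of $X$ in box $c$. For
$j=1,\dots,t$, overwrite each member of $\cF_{j-1}$ on $U_j$ with each option for $U_j$.
Among the results whose profile is at most $\alpha$, keep one of each type, and call
this set $\cF_j$. All members of $\cF_t$ are feasible. We output one allocation of each
type that occurs in $\cF_t$ for some pair $(c,R)$.

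Let $\chi$ be a feasible allocation of $X$. We show that its type is found. On each part
$P$, replace $\chi|_P$ by the table entry of the same type. This keeps $\chi$ feasible
and preserves its type, because $\partial P$ contains $\partial X\cap P$ and the ends in
$P$ of all edges to other parts. Now take $c$ and $D$ from Lemma~\ref{lem:box}, and take
$R\in\cR$ containing $D$ and disjoint from $N(D)$. Every component of $\Gamma[R]$ that
meets $D$ lies inside $D$, and so has at most $k$ parts. Hence $\chi$ equals $c$ outside
$U_1\cup\dots\cup U_t$, the pair $(c,R)$ is not skipped, and each $\chi|_{U_j}$ is an
option.

Let $\chi_j$ agree with $\chi$ on $U_1\cup\dots\cup U_j$ and equal $c$ on the rest of
$X$. Both $\chi_{j-1}$ and the members of $\cF_{j-1}$ equal $c$ on $U_j$ and on its
neighbors in $X$. Overwriting any of them with $\chi|_{U_j}$ therefore adds the same
nonnegative vector to the profile and makes the same change on $\partial X$. In
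particular, the profile of $\chi_j$ is at most that of $\chi_t=\chi$, and hence at most
$\alpha$. By induction on $j$, the set $\cF_j$ contains an allocation of the type of
$\chi_j$. The case $j=t$ is what we wanted.

Each $U_j$ has at most $(k+1)^w\tau^wr^k=2^{O(w^2\log w)}$ options: choose the at most
$w$ parts with a non-constant entry, their entries, and a box for each other part. There
are $2^{O(w^2\log w)}n$ pairs $(c,R)$, we have $t\le n$ and $|\cF_j|\le\tau$, and a type
is computed in $O(wn)$ steps. This gives the bound.
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:la}]
Consider an arbitrary instance. Lemma~\ref{lem:sparse} with $q=w$ deletes only edges
that are non-crossing in every solution, whether of the old instance or of the new one.
So we may assume that $m\le(w+1)n$.

Call a box $i$ \emph{active} if $\alpha(i,j)>0$ for some $j$. At most $2w$ boxes are
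active. On each component of $G$, a solution is constant or uses only active boxes.
The constant case is settled by intersecting the lists of the component. This finishes
the proof if $w=0$, so let $w\ge1$.

With the active boxes alone, the assumptions of the previous subsections hold. Each
component of $G$ is a piece, and we compute a table of it recursively. For a single
vertex, try the boxes in its list. For a larger piece, find a stable partition by
Lemma~\ref{lem:partition}, compute tables of the parts, and apply Lemma~\ref{lem:table}.
The recursion forest has $n$ leaves and every inner node has at least two children. So
each lemma is applied fewer than $n$ times, at a total cost of
$2^{O(w^2\log w)}\cdot n^4$ steps.

We now have, for each component and each of the at most $2^w$ profiles $\beta\le\alpha$,
an allocation of the component that respects the lists and has profile $\beta$, if one
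exists. Profiles add up over components. Go through the components one by one, and keep
for each $\beta\le\alpha$ one such allocation of the union of the components seen so
far. At the end, the entry for $\beta=\alpha$ is a solution, and it is missing only if
there is no solution.
\end{proof}

\section{Further research}

We have not improved the dependence on $w$ obtained in~\cite{KPST}. In our algorithm the
stable partitions are found in polynomial time, and the factor $2^{O(w^2\log w)}$ comes
only from the way tables are combined. It would be interesting to reach
$2^{O(w\log w)}$, as~\cite{CKLPPSW} does for related cut problems, with an argument of
similar length. One may also ask whether stable partitions can replace the
decompositions in the single-exponential algorithms of~\cite{AKW,Kumabe}.

\end{document}
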